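# Linear recurrences and the basis theorem for the quadratic algebras $Q_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gelfand, Retakh and Wilson that describes a basis of the algebra $Q_n$ associated with factorizations of a noncommutative polynomial. Linear independence is obtained from an explicit family of sequences, which solve a system of linear recurrences.

## Introduction

Let $P(t)$ be a monic polynomial of degree $n$ over a division algebra, with $n$ roots in generic position. Gelfand and Retakh [GR] attached to each ordering $i_1,\dots,i_n$ of the roots a factorization
$$
P(t)=(t-x_{\{i_1,\dots,i_{n-1}\},i_n})\cdots(t-x_{\{i_1\},i_2})(t-x_{\emptyset,i_1}).
$$
Exchanging two adjacent indices leads to the identities
$$
(t-x_{A\cup i,j})(t-x_{A,i})=(t-x_{A\cup j,i})(t-x_{A,j}). \tag{0.1}
$$
The algebra $Q_n$ defined by these identities was introduced by Gelfand, Retakh and Wilson. Their main result [GRW, Theorems 1.3.3 and 1.3.8] is a monomial basis for it.

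The hard part of that theorem is linear independence. In [GRW] the generators are made to act, by a recursive rule, on a space indexed by monomials. The relations are then checked case by case, using an auxiliary family of monomials and a four-step partial order. Gelfand, Retakh, Serconek and Wilson [GRSW] simplified the proof and extended it to layered graphs. Their action is still recursive, with correction terms given by multiple alternating sums, and the relations are verified by an induction that rests on identities among these sums. Piontkovski [P] has a short Gröbner basis computation for the associated graded algebra of $Q_n$. However, the presentation of that algebra which he uses [GGRSW, Corollary 2.3] is deduced from the basis theorem.

In this paper we construct a module without writing down the action. A monic polynomial with coefficients in $\operatorname{End}V$ is a linear recurrence for sequences in $V$, and one such polynomial is a right divisor of another as soon as its solutions also solve the other. So it is enough to prescribe nested spaces of solutions, and (0.1) follows by division with remainder. We span these spaces by explicit sequences, each entry of which is zero or a single basis vector. The spaces are nested by construction, and the one thing to check is that a matrix of initial values is unitriangular.

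The link between divisors of operator polynomials and invariant subspaces is classical; see [GLR], and [EGR] for differential operators. The weight filtration and the plan of proving independence by means of a module come from [GRW]. Our spanning argument is a condensed form of those in [GRSW] and [RW, Section 2]. The bijection in Step 1 of Lemma 2.3.2 is the decomposition used in [RSW, Section 3] to count basis elements. The new ingredient is the family of sequences in Section 2.3, together with its use in proving independence. No result from these papers is assumed.

## 1. The algebra $Q_n$ and its basis

### 1.1. Definition

Let $k$ be any field and $t$ a central variable. The symbols $A,B,C$ denote subsets of $\{1,\dots,n\}$. The algebra $Q_n$ is the unital associative $k$-algebra with generators $z_{A,i}$, $i\notin A$, and relations
$$
z_{A\cup i,j}+z_{A,i}=z_{A\cup j,i}+z_{A,j},\qquad
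z_{A\cup i,j}\,z_{A,i}=z_{A\cup j,i}\,z_{A,j}
$$
for distinct $i,j\notin A$. Equivalently,
$$
(t-z_{A\cup i,j})(t-z_{A,i})=(t-z_{A\cup j,i})(t-z_{A,j}). \tag{1.1}
$$
It is graded, with generators of degree $1$. We write $Q_n^{(N)}$ for the component of degree $N$.

### 1.2. The polynomials $P_A(t)$ and the elements $r(A)$

For $A=\{i_1,\dots,i_m\}$ put
$$
P_A(t)=(t-z_{\{i_1,\dots,i_{m-1}\},i_m})\cdots(t-z_{\emptyset,i_1})
=\sum_{j=0}^m(-1)^j\Lambda_j(A)\,t^{m-j}.
$$
By (1.1) the product is unchanged when two adjacent indices are exchanged, so it depends only on $A$. The coefficient $\Lambda_j(A)$ is homogeneous of degree $j$. Let
$$
r(A)=\Lambda_1(A)=z_{\emptyset,i_1}+z_{\{i_1\},i_2}+\dots+z_{\{i_1,\dots,i_{m-1}\},i_m},\qquad r(\emptyset)=0.
$$
Since $z_{A,i}=r(A\cup i)-r(A)$, the elements $r(A)$ with $A\ne\emptyset$ generate $Q_n$.

### 1.3. Standard words and the basis theorem

A *chain of length $j$ from $A$* is a sequence $A=C_1\supset\dots\supset C_j\neq\emptyset$ in which one element is removed at each step. Its *product* is $r(C_1)\cdots r(C_j)$. For $1\le j\le |A|$, let $r(A:j)$ be the product of the chain in which the largest element is removed at each step.

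A *letter* is a pair $(A,j)$ with $1\le j\le|A|$. We say that $(A,j)$ *absorbs* $(B,l)$ if
$$
B\subseteq A\quad\text{and}\quad |B|=|A|-j.
$$
A word $u=(A_1,j_1)\cdots(A_s,j_s)$ is *standard* if no letter absorbs the next one. For any word put
$$
\deg u=j_1+\dots+j_s,\qquad r(u)=r(A_1:j_1)\cdots r(A_s:j_s).
$$
The empty word $\varepsilon$ is standard, and $r(\varepsilon)=1$. Let $Y$ be the set of standard words and $Y_N$ the finite set of those of degree $N$.

**Theorem 1.3.1** ([GRW, Theorem 1.3.3]). *The elements $r(u)$, $u\in Y$, form a basis of $Q_n$.*

We will show that the $r(u)$ with $u\in Y_N$ span $Q_n^{(N)}$, and then that $\dim Q_n^{(N)}\ge|Y_N|$.

## 2. Proof of the basis theorem

### 2.1. Spanning

**Proposition 2.1.1.** *The elements $r(u)$, $u\in Y_N$, span $Q_n^{(N)}$.*

*Proof.* Give the formal monomial $r(B_1)\cdots r(B_N)$ the *weight* $|B_1|+\dots+|B_N|$. Call two monomials of the same degree and weight *equivalent* if their difference in $Q_n$ is a linear combination of monomials of smaller weight. Equivalence is preserved under multiplication by a monomial on either side.

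Take a chain $C_1\supset\dots\supset C_j$ from $A$ and continue it down to $C_{m+1}=\emptyset$, where $m=|A|$. Computing $P_A(t)$ along it gives
$$
\Lambda_j(A)=\sum_{1\le p_1<\dots<p_j\le m}\bigl(r(C_{p_1})-r(C_{p_1+1})\bigr)\cdots\bigl(r(C_{p_j})-r(C_{p_j+1})\bigr).
$$
Since $p_i\ge i$ for all $i$, we obtain
$$
\Lambda_j(A)=r(C_1)\cdots r(C_j)+\text{terms of smaller weight}. \tag{2.1}
$$
Hence all chains of length $j$ from $A$ have equivalent products.

Suppose that $(A,j)$ absorbs $(B,l)$. Choose the chain so that $C_j\supset B$. Then $r(A:j)\,r(B:l)$ is equivalent to $r(C_1)\cdots r(C_j)\,r(B:l)$. The latter is the product of a chain of length $j+l$ from $A$, so it is equivalent to $r(A:j+l)$.

Every monomial is $r(u)$ for a word $u=(B_1,1)\cdots(B_N,1)$. As long as some letter $(A,j)$ absorbs the next letter $(B,l)$, replace the two by $(A,j+l)$. The process ends with a standard word, so every monomial is equivalent to some $r(u)$ with $u\in Y$. By induction on weight these elements span $Q_n$, and $r(u)$ is homogeneous of degree $\deg u$. ∎

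### 2.2. Modules defined by linear recurrences

Let $V$ be a vector space. Consider sequences $s=(s(0),s(1),\dots)$ in $V$, and let $D$ be the shift, $(Ds)(p)=s(p+1)$. Endomorphisms of $V$ act on sequences entrywise and commute with $D$. Thus the ring $(\operatorname{End}V)[t]$ acts on sequences, with $t$ acting as $D$.

We say that a vector space $W$ of sequences has *order $m$* if $DW\subseteq W$ and the truncation map
$$
W\to V^m,\qquad s\mapsto\bar s=(s(0),\dots,s(m-1)),
$$
is bijective.

**Proposition 2.2.1.** *Suppose that for each $A$ we have a space $W_A$ of order $|A|$, and that $W_B\subseteq W_A$ whenever $B\subseteq A$. Then $V$ has a $Q_n$-module structure in which $P_A(D)W_A=0$ for all $A$.*

*Proof.* Let $m=|A|$. For $s\in W_A$ the entry $s(m)$ is a linear function of $\bar s\in V^m$. So there is a monic $F_A\in(\operatorname{End}V)[t]$ of degree $m$ such that $(F_A(D)s)(0)=0$ for all $s\in W_A$. Applying this to the shifts of $s$ gives $F_A(D)W_A=0$.

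For $i\notin A$, divide $F_{A\cup i}$ on the right by the monic polynomial $F_A$:
$$
F_{A\cup i}=(t-x_{A,i})F_A+G,\qquad x_{A,i}\in\operatorname{End}V,\quad \deg G<m.
$$
Since $W_A\subseteq W_{A\cup i}$, we have $G(D)W_A=0$. The first $m$ entries of a sequence in $W_A$ are arbitrary, so $G=0$. Therefore
$$
(t-x_{A\cup i,j})(t-x_{A,i})F_A=F_{A\cup\{i,j\}}=(t-x_{A\cup j,i})(t-x_{A,j})F_A .
$$
Cancelling the monic factor $F_A$ shows that the $x_{A,i}$ satisfy (1.1). The resulting homomorphism $z_{A,i}\mapsto x_{A,i}$ sends $P_A$ to $F_A$, because $F_\emptyset=1$ and $F_{A\cup i}=(t-x_{A,i})F_A$. ∎

### 2.3. The sequences $s_u$

From now on $V$ is the vector space with basis $Y$. The *head* of a nonempty standard word $u=(B,j)w$ is the set $h(u)=B$. Put
$$
Tu=(B,1)\,u .
$$
This is again a standard word with head $B$, since a letter never absorbs a letter with the same set. A nonempty standard word is *primitive* if it is not of the form $Tw$. Every nonempty standard word can be written uniquely as $T^iu$ with $u$ primitive and $i\geq0$.

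For a primitive word $u=(B,j)w$ define
$$
s_u=(\underbrace{0,\dots,0}_{|B|-j},\,w,\,\underbrace{0,\dots,0}_{j-1},\,u,\,Tu,\,T^2u,\dots),
\qquad s_{T^iu}=D^is_u. \tag{2.2}
$$
Let
$$
W_A=\operatorname{span}\{s_u\mid u\in Y,\ u\neq\varepsilon,\ h(u)\subseteq A\}.
$$
These spaces increase with $A$. They are stable under $D$, because $Ds_u=s_{Tu}$.

**Example.** For $n=2$ the letters are $a=(\{1\},1)$, $b=(\{2\},1)$, $c=(\{1,2\},1)$ and $d=(\{1,2\},2)$. A word is standard when it contains neither $ca$ nor $cb$. We have
$$
s_a=(\varepsilon,a,aa,\dots),\quad s_c=(0,\varepsilon,c,cc,\dots),\quad s_{cc}=(\varepsilon,c,cc,\dots),\quad s_d=(\varepsilon,0,d,cd,\dots).
$$

**Lemma 2.3.1.** *For every $u=(B,j)w\in Y$,*
$$
s_u=(\underbrace{*,\dots,*}_{|B|-j},\,w,\,\underbrace{0,\dots,0}_{j-1},\,u,\,Tu,\,T^2u,\dots), \tag{2.3}
$$
*and each entry $s_u(p)$ is either zero or a standard word of degree $\deg u+p-|B|$.*

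*Proof.* For primitive $u$ this is read off from (2.2). Otherwise $j=1$, $u=Tw$ and $h(w)=B$, and the assertion for $s_u=Ds_w$ follows by shifting the one for $s_w$. ∎

**Lemma 2.3.2.** *The space $W_A$ has order $|A|$.*

*Proof.* Let $m=|A|$. It suffices to show that the truncations $\bar s_u$, $h(u)\subseteq A$, form a basis of $V^m$. We compare them with the basis of vectors $[w]_p$, where $w\in Y$, $0\le p<m$, and $[w]_p$ has $w$ in position $p$ and zeros elsewhere. Define the *pivot* of $u$ by
$$
\pi(u)=\begin{cases}[w]_{m-j}&\text{if } u=(A,j)w,\\[2pt] [u]_{|h(u)|}&\text{if } h(u)\subsetneq A.\end{cases}
$$
By (2.3), $\pi(u)$ is one of the terms of $\bar s_u$.

*Step 1. Each $[w]_p$ is the pivot of exactly one word.* It arises from the first line precisely when $u=(A,m-p)w$ is standard. It arises from the second line, with $u=w$, precisely when $w\ne\varepsilon$, $h(w)\subseteq A$ and $|h(w)|=p$. The second condition says exactly that $(A,m-p)w$ is not standard.

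*Step 2. Triangularity.* Give $[w]_p$ rank $-1$ if it is the pivot of a primitive word with head $A$, and rank $p$ otherwise. We claim that all terms of $\bar s_u$ other than $\pi(u)$ have smaller rank than $\pi(u)$.

If $u$ is primitive with head $A$, there are no other terms, by (2.2). For any other $u$ the rank of $\pi(u)$ is its position, so the terms to its left have smaller rank. By (2.3), terms to its right occur only when $B=h(u)\subsetneq A$, and they are
$$
[T^iu]_{|B|+i},\qquad 0<i<m-|B|.
$$
The word $(A,m-|B|-i)\,T^iu$ is standard, since the head $B$ of $T^iu$ does not have $|B|+i$ elements. It is primitive, since $B\ne A$. Its pivot is $[T^iu]_{|B|+i}$, which therefore has rank $-1$. This proves the claim.

By Step 1 there is an endomorphism of $V^m$ sending each $\pi(u)$ to $\bar s_u$. By Step 2 it is the identity plus a map that lowers rank. There are finitely many ranks, so that map is nilpotent and the endomorphism is invertible. ∎

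### 2.4. Linear independence

*Proof of Theorem 1.3.1.* By Lemma 2.3.2 and Proposition 2.2.1, $V$ is a $Q_n$-module with $P_A(D)W_A=0$ for all $A$. We show by induction on $N$ that
$$
Y_N\subseteq Q_n^{(N)}\varepsilon .
$$
This is clear for $N=0$. Let $N>0$, $u\in Y_N$, $A=h(u)$ and $m=|A|$. The equation $(P_A(D)s_u)(0)=0$ reads
$$
u=s_u(m)=\sum_{j=1}^m(-1)^{j-1}\Lambda_j(A)\,s_u(m-j).
$$
By Lemma 2.3.1 each nonzero $s_u(m-j)$ belongs to $Y_{N-j}$, hence to $Q_n^{(N-j)}\varepsilon$. Since $\Lambda_j(A)$ has degree $j$, we get $u\in Q_n^{(N)}\varepsilon$.

The set $Y_N$ is linearly independent in $V$, so $\dim Q_n^{(N)}\ge|Y_N|$. The spanning family of Proposition 2.1.1 is indexed by $Y_N$, and is therefore a basis of $Q_n^{(N)}$. ∎

## 3. Variants of the basis theorem

### 3.1. Other bases of $Q_n$

**Corollary 3.1.1.** *For each $u\in Y$ let $b_u\in Q_n^{(\deg u)}$ differ from $r(u)$ by a linear combination of monomials of smaller weight. Then the $b_u$ form a basis of $Q_n$.*

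*Proof.* The induction on weight in Proposition 2.1.1 shows that the $b_u$ with $u\in Y_N$ span $Q_n^{(N)}$, which has dimension $|Y_N|$. ∎

By (2.1), each factor $r(A_i:j_i)$ of $r(u)$ may thus be replaced by the product of any chain of length $j_i$ from $A_i$, even one depending on all of $u$. The reduced strings of [GRW, Theorem 1.3.9] are one such choice. One may also take $b_u=\Lambda_{j_1}(A_1)\cdots\Lambda_{j_s}(A_s)$, which is the basis of [GRSW, Theorem 4.3] for $Q_n$.

### 3.2. Layered graphs

**Remark.** The same proof applies to the algebras of [GRSW] for finite graphs. Let $\Gamma$ be a finite directed graph with levels assigned to its vertices, in which every edge lowers the level by one and the only sink $*$ has level $0$. Its algebra is generated by the edges, subject to the condition that the product $(t-e_1)\cdots(t-e_m)$ along a path depends only on the endpoints.

Replace subsets by vertices, $\emptyset$ by $*$, and $|A|$ by the level. Read $B\subseteq A$ as "there is a path, possibly empty, from $A$ to $B$". Let $P_A(t)$ be the product along any path from $A$ to $*$, and define $r(A:j)$ by any fixed chain. The division in Proposition 2.2.1 now gives an operator $x_e$ for each edge $e$, and
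$$
F_A=(t-x_{e_1})\cdots(t-x_{e_m})F_B
$$
for every path $e_1,\dots,e_m$ from $A$ to $B$. Cancelling $F_B$ yields the defining relations. The rest of Section 2 and Corollary 3.1.1 need no change.

## References

Statement numbers refer to the arXiv versions.

[EGR] P. Etingof, I. Gelfand, V. Retakh, *Factorization of differential operators, quasideterminants, and nonabelian Toda field equations*, Math. Res. Lett. **4** (1997), 413–425.

[GGRSW] I. Gelfand, S. Gelfand, V. Retakh, S. Serconek, R. L. Wilson, *Hilbert series of quadratic algebras associated with pseudo-roots of noncommutative polynomials*, J. Algebra **254** (2002), 279–299; arXiv:math/0109007.

[GLR] I. Gohberg, P. Lancaster, L. Rodman, *Representations and divisibility of operator polynomials*, Canad. J. Math. **30** (1978), 1045–1069.

[GR] I. Gelfand, V. Retakh, *Noncommutative Vieta theorem and symmetric functions*, Gelfand Mathematical Seminars 1993–95, Birkhäuser, Boston, 1996, 93–100.

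[GRSW] I. Gelfand, V. Retakh, S. Serconek, R. L. Wilson, *On a class of algebras associated to directed graphs*, Selecta Math. (N.S.) **11** (2005), 281–295; arXiv:math/0506507.

[GRW] I. Gelfand, V. Retakh, R. L. Wilson, *Quadratic linear algebras associated with factorizations of noncommutative polynomials and noncommutative differential polynomials*, Selecta Math. (N.S.) **7** (2001), 493–523; arXiv:math/0002238.

[P] D. Piontkovski, *Algebras associated to pseudo-roots of noncommutative polynomials are Koszul*, arXiv:math/0405375.

[RSW] V. Retakh, S. Serconek, R. L. Wilson, *Hilbert series of algebras associated to directed graphs*, arXiv:math/0601224.

[RW] V. Retakh, R. L. Wilson, *Algebras associated to acyclic directed graphs*, arXiv:0707.3607.
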